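\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\Fx}{\mathbb F_p^\times}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\les}{\lessapprox}

\begin{document}

\title[Full projections of product sets]{A nearly optimal threshold for full
projections of product sets over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Liang and Shen showed that a set $A\subseteq\F$ with
$|A|\gg_n p^{3/(2n-1)}$ has $n$ dilates whose sum is the whole field. We prove
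that, for $n\ge7$, the condition
\[
|A|\ge p^{\frac1{n-6}}
\]
is enough, and that almost every choice of dilates works. For this conclusion
the exponent cannot be smaller than $1/(n-1)$. We also lower the exponent
$3/(2n-1)$ for every $n\ge3$, and prove an analogue for shifted products. The
main new ingredient is a bound for the number of subspaces of $\F^k$ that
contain many points of $A^k$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Projection theorems relate the size of a set to the size of its typical linear
images. By a theorem of Peres and Schlag \cite{PS}, a Borel set in
$\mathbb R^n$ of Hausdorff dimension greater than $2k$ projects onto a set with
interior points in almost every $k$-plane. Over $\F$, one asks instead that the
projection be \emph{full}, that is, surjective. Chen \cite{Ch} obtained this
for almost every projection of a set of size $p^s$ with $s>2k$. Hong, Liang and
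Shen \cite{HLS1} replaced $2k$ by the sharp value $k+1$.

For a product set $A^n$ and $k=1$, the question is whether
\begin{equation}\label{eq:full}
t_1A+\cdots+t_nA=\F.
\end{equation}
The general theorems give \eqref{eq:full} above the scale $|A|=p^{2/n}$, and
counting shows that it requires $|A|\ge p^{1/n}$. Hong, Liang and Shen
\cite[Theorem~1.4]{HLS2} proved that, for $n\ge3$, some $t$ satisfies
\eqref{eq:full} as soon as
\[
|A|\gg_n p^{\frac3{2n-1}}.
\]
To our knowledge this is the best previous bound. Its exponent is asymptotic to
$3/(2n)$. We show that the true exponent is $1/n+O(1/n^2)$.

\subsection{Linear projections}
A statement holds for \emph{almost every} $t\in\F^n$ if it fails for $o(p^n)$
vectors $t$ as $p\to\infty$, uniformly in $A$.

\begin{thm}\label{thm:main}
Let $n\ge7$. If $A\subseteq\F$ satisfies
\[
|A|\ge p^{\frac1{n-6}},
\]
then \eqref{eq:full} holds for almost every $t\in\F^n$. In particular, for
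$p\ge p_0(n)$ there are $t_2,\dots,t_n\in\Fx$ with $A+t_2A+\cdots+t_nA=\F$.
\end{thm}

\begin{remark}\label{rem:sharp}
Let $A=\{1,g,\dots,g^{N-1}\}$, where $g$ is a primitive root. Then $A^n$ is
covered by $nN^{n-1}$ lines through the origin, each of which is orthogonal to
a proportion $1/p$ of all $t$. If $N=o(p^{1/(n-1)})$, then
$0\notin t_1A+\cdots+t_nA$ for almost every $t$. Hence the threshold exponent
for almost every $t$ lies between $1/(n-1)$ and $1/(n-6)$, and is
$1/n+\Theta(1/n^2)$.
\end{remark}

For small and moderate $n$ the following bounds are stronger.

\begin{thm}\label{thm:small}
Let $n\ge3$ and fix $\alpha$. If $|A|\ge p^\alpha$, then \eqref{eq:full} holds
for almost every $t$ in each of the following cases.
\begin{enumerate}
\item[(a)] For some $j\ge1$, we have $n\ge2^j+j-1$ and
$\alpha>\dfrac{2^j+1}{2^j(n-j+1)-1}$.
\item[(b)] $n=3$ and $\alpha>19/32$.
\item[(c)] $n=4$ and $\alpha>5/12$, or $n=5$ and $\alpha>15/47$.
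\end{enumerate}
\end{thm}

The case $j=1$ of (a) is the exponent of \cite{HLS2}. The case $j=2$ gives
$5/(4n-5)$, which is smaller for $n\ge6$. The exponents in (b) and (c) are
smaller than $3/5$, $3/7$ and $1/3$. Thus $3/(2n-1)$ is improved for every
$n\ge3$. We do not determine the exact threshold for any $n\ge3$, and we expect
that the example in Remark~\ref{rem:sharp} is extremal.

\begin{conjecture}
If $n\ge3$, $\alpha>1/(n-1)$ and $|A|\ge p^\alpha$, then \eqref{eq:full} holds
for almost every $t$.
\end{conjecture}

Theorem~\ref{thm:main} rests on the following count. A $d$-dimensional subspace
of $\F^k$ projects injectively to some $d$ coordinates, so it contains at most
$|A|^d$ points of $A^k$. We call it \emph{spanned} if it is the linear span of
these points.

\begin{thm}\label{thm:count}
Let $0\le d\le k$ and $D\ge1$. Let $A\subseteq\F$ have size $N\ge N_0(k)$, with
$N^{k+1}\le p$. The number of spanned $d$-dimensional subspaces
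$V\subseteq\F^k$ with $|V\cap A^k|\ge N^d/D$ is at most
\[
(\log N)^{O_k(1)}N^{k-d}D^{k+1}.
\]
\end{thm}

This is an analogue, for arbitrary sets, of Schmidt's count of rational
subspaces of bounded height \cite{Sc}. The hypothesis that the field is prime
matters: a subfield $A$ would have about $N^{d(k-d)}$ such subspaces with
$D=1$. Counts of the same kind for a fixed set of reals appear in work of Hu,
Song and Wu on random matrices \cite{HSW}.

\subsection{Product-type projections}
The exponent $3/(2n-1)$ is also obtained for shifted products in
\cite[Theorem~1.7]{HLS2}. Here too the correct exponent is $1/n+O(1/n^2)$, and
the proof is much shorter.

\begin{thm}\label{thm:product}
Let $n\ge7$ and $\alpha>1/(n-5)$. If $p$ is sufficiently large and
$|A|\ge p^\alpha$, then there are $t_1,\dots,t_n\in\F$ with
$(t_1+A)\cdots(t_n+A)=\F$.
\end{thm}

\noindent\textbf{Outline of ideas.}
The proof in \cite{HLS2} bounds the uncovered set by a second moment and
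removes it with one more dilate. We use a moment of order comparable to $n$. As
in Rogers' mean value formula for lattices \cite{Ro1}, it expands into a sum
over subspaces, which Theorem~\ref{thm:count} controls. The moment is dominated
by rare directions $t$, so we restrict to those whose second moment is typical.
For these $t$, the contribution of the few richest subspaces is small. It
follows that $n-4$ dilates leave uncovered a set of density at most $p^{-c}$,
with $c>1/16$. Each further dilate squares this density, so four more suffice.
The squaring step is the device Rogers used for lattice coverings \cite{Ro2}.

Theorem~\ref{thm:count} is proved by the polynomial method. We borrow from
Lewko's proof of the Szemer\'edi--Trotter theorem in arbitrary fields \cite{Le}
the idea of treating the slope as an extra variable and studying vanishing
along a variable direction. In higher dimensions we need, in addition, a zero
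estimate. Ours is modelled on those of Philippon \cite{Ph} and of Chardin and
Philippon \cite{CP}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the quoted results.
Theorem~\ref{thm:count} is proved in Section~\ref{sec:count},
Theorems~\ref{thm:main} and~\ref{thm:small} in Section~\ref{sec:linear}, and
Theorem~\ref{thm:product} in Section~\ref{sec:product}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and asymptotic conventions}
We write $N=|A|$ and assume that $N$ is large. Implied constants may depend on
$n,k,d$ and $\alpha$. The notation $X\les Y$ means $X\ll(\log N)^{O(1)}Y$. The
covering statements are monotone in $A$, so in proving them we pass to a subset
of the smallest permitted size. We put $e_p(x)=e^{2\pi ix/p}$. Multiplicative
characters, including the trivial one, vanish at $0$.

\subsection{Combinatorial estimates}
The first two results are used only for Theorem~\ref{thm:small}.

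\begin{prop}[Lewko {\cite[Theorem~1]{Le}}; see also Miao--Xie \cite{MX}]
\label{prop:ST}
Any $m$ points and $l$ lines in $\F^2$ have at most
$3(ml)^{2/3}+m+l+ml/p$ incidences.
\end{prop}

Consequently, if $\kappa\ge\max\{2,12m/p\}$, then the number of lines
containing at least $\kappa$ of $m$ given points is
\begin{equation}\label{eq:rich}
\ll m^2/\kappa^3+m/\kappa.
\end{equation}
This also holds in the projective plane, which is covered by three affine
charts.

\begin{prop}[Petridis--Roche-Newton--Rudnev--Warren {\cite[Theorem~2.1]{PRRW}}]
\label{prop:energy}
Let $L$ be a set of affine maps of $\F$ with distinct nonzero slopes, at most
$M$ of whose graphs pass through any one point. Put
$r(\gamma)=\#\{(g,g')\in L^2:g^{-1}g'=\gamma\}$. Then
$\sum_\gamma r(\gamma)^2\ll|L|^{5/2}+M|L|^2$.
\end{prop}

\begin{prop}[Weil; see {\cite[Chapter~11]{IK}}]\label{prop:weil}
If $a_1,\dots,a_k\in\F$ are distinct and the multiplicative characters
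$\chi_1,\dots,\chi_k$ are not all trivial, then
$\sum_x\prod_i\chi_i(x-a_i)\ll_k p^{1/2}$.
\end{prop}

\begin{prop}[Edmonds \cite{Ed}]\label{prop:edmonds}
Let a finite set $I$ index a family of vectors with rank function $\rho$. If
$|I\setminus I'|\ge2(\rho(I)-\rho(I'))$ for all $I'\subseteq I$, then $I$
contains two disjoint bases.
\end{prop}

\subsection{Degrees and interpolation}
Let $\Fb$ be the algebraic closure of $\F$, and fix positive integers
$\lambda_1,\dots,\lambda_r$. For an integer $s\ge1$, put
\[
\cP_s=\{Q\in\Fb[x_1,\dots,x_r]:\deg_{x_i}Q\le s\lambda_i\text{ for all }i\}.
\]
For $Z\subseteq\Fb^r$, let $h_Z(s)$ be the dimension of the space of
restrictions of $\cP_s$ to $Z$. For an irreducible variety $Z$, let $\deg Z$ be
its degree in the embedding given by the monomials of $\cP_1$. We use three
standard facts; see \cite[Lecture~18]{Ha} and \cite[Section~12.3]{Fu}.
\begin{enumerate}
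\item[(D1)] $h_Z(s)\le(s^r+r)\deg Z$. Indeed, the embedding by $\cP_s$ has
degree $s^{\dim Z}\deg Z$, and an irreducible variety spanning
$\mathbb P^{h-1}$ has degree at least $h$ minus its dimension.
\item[(D2)] The irreducible components of the zero set of $j$ elements of
$\cP_s$ have total degree at most $s^jr!\lambda_1\cdots\lambda_r$.
\item[(D3)] The zero set of $\dim Z$ generic elements of $\cP_1$ meets $Z$
transversally in $\deg Z$ points, all lying in any prescribed dense open subset
of $Z$.
\end{enumerate}

The next lemma is a known consequence of the duality of Scheja and Storch
\cite{SS}. We include a proof for our degree conventions.

\begin{lem}\label{lem:interp}
Let $S$ be a finite set of isolated common zeros of $f_1,\dots,f_r\in\cP_s$.
Then $\cP_{rs}$ maps onto
$\mathcal A=\prod_{z\in S}\mathcal O_z/(f_1,\dots,f_r)$, where $\mathcal O_z$
is the local ring of $\Fb^r$ at $z$.
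\end{lem}

\begin{proof}
Using divided differences, write
$f_i(x)-f_i(x')=\sum_l g_{il}(x,x')(x_l-x_l')$. The determinant
$\Theta=\det(g_{il})$ lies in $\cP_{rs}$ as a polynomial in $x$. By Cramer's
rule, $(x_l\otimes1)\Theta=(1\otimes x_l)\Theta$ in
$\mathcal A\otimes\mathcal A$. Hence the map
$\varphi\mapsto(1\otimes\varphi)\Theta$ from the dual space $\mathcal A^*$ to
$\mathcal A$ is $\mathcal A$-linear. Its image lies in that of $\cP_{rs}$, so
it suffices to show that it is injective.

A nonzero kernel would contain a simple submodule, and hence the evaluation at
some $z\in S$. But $f_i(x)=\sum_lg_{il}(x,z)(x_l-z_l)$ and the $f_i$ form a
regular sequence in $\mathcal O_z$. By Wiebe's lemma
\cite[Section~2.3]{BH}, $\Theta(x,z)$ generates the socle of
$\mathcal O_z/(f_1,\dots,f_r)$. In particular it is nonzero.
\end{proof}

\section{Rich subspaces of a product set}\label{sec:count}

We build a subspace one coordinate at a time. The following proposition counts
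the choices for one coordinate. Put $\Gamma_d=2(2+2\log_2N)^d$.

\begin{prop}\label{prop:hyper}
Let $d\ge1$, $N^{d+2}\le p$, $\Lambda\subseteq A^d$ and $M\ge1$. For
$v\in\F^d$, put $\Lambda_v=\{a\in\Lambda:a\cdot v\in A\}$. Let $\cV$ be the set
of $v$ such that $|\Lambda_v|\ge M$ and no proper linear subspace contains more
than $|\Lambda_v|/\Gamma_d$ points of $\Lambda_v$. Then
\[
|\cV|\les\frac1M\Big(\frac{N|\Lambda|}M\Big)^{d+1}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Trees.}
A nonempty subset of $A^d$ is a \emph{tree of type} $(N_1,\dots,N_d)$ if, for
every $i$, each initial segment of length $i-1$ of one of its points extends to
exactly $N_i$ initial segments of length $i$.

Sort the fibers of $\Lambda_v$ over the first $d-1$ coordinates dyadically by
size. Keep the class with the most points, and trim its fibers to a common
power of two. Then repeat with the projection to the first $d-1$ coordinates.
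This produces a tree $\mathcal T_v\subseteq\Lambda_v$ with
$|\mathcal T_v|\ge2|\Lambda_v|/\Gamma_d$. At least half of $\mathcal T_v$
therefore lies outside any given proper subspace. There are $\les1$ types, so
we may assume that all $\mathcal T_v$ have the same type. Put
$P=N_1\cdots N_d$. Then $M\les P\le|\Lambda|$.

Let $q\ne0$ be a polynomial of degree at most $\Delta'$ in each of
$u_1,\dots,u_d$, and let $b_1,\dots,b_d$ be positive integers. The proportion
of $a\in\mathcal T_v$ at which all Taylor coefficients of $q$ of orders $\beta$
with $\beta_i<b_i$ vanish is at most
\begin{equation}\label{eq:SZ}
\sum_i\frac{\Delta'}{b_iN_i}.
\end{equation}
To see this, choose $a$ one coordinate at a time. Except with probability
$\Delta'/(b_1N_1)$, the highest power of $u_1-a_1$ dividing $q$ has exponent
less than $b_1$. Divide by this power, set $u_1=a_1$, and continue.

\smallskip
\textbf{Step 2: Lifting the hyperplanes.}
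Let $r=2d+1$, and define constants depending only on $d$ by
\[
s_1=1,\qquad\sigma_j=rs_j,\qquad T_j=2(\sigma_j^r+r),\qquad
s_{j+1}=\sigma_j+T_j,\qquad s^*=s_{d+1}.
\]
With $C_0=C_0(d)\ge1$ to be chosen, put
\[
\Delta=\lceil C_0N|\Lambda|/P\rceil,\qquad b_i=\lceil5ds^*\Delta/N_i\rceil.
\]
Since $\Delta\ge N$, we have $\prod b_i\le(6ds^*\Delta)^d/P$. Since
$\Delta\ll N^{d+1}$, we have $2s^*\Delta<p$.

We work in $\Fb^r$ with coordinates $(u,y,v)\in\Fb^d\times\Fb\times\Fb^d$. In
the definition of $\cP_s$, take $\lambda=\Delta$ for $u_1,\dots,u_d,y$, and
$\lambda=b_i$ for $v_i$. Define the \emph{leaves}
\[
\Pi_v=\{(u,u\cdot v,v):u\in\Fb^d\},\qquad\text{and put}\quad
\Pi_Y=\bigcup_{v\in Y}\Pi_v.
\]
The operator $X_i=\partial_{u_i}+v_i\partial_y$ differentiates along leaves, so
it preserves vanishing on a leaf. It raises the degree in $v_i$ by at most one
and raises no other degree. Its flow $\Phi^i_\tau$ adds $\tau$ to $u_i$ and
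$\tau v_i$ to $y$. Because $2s^*\Delta<p$,
\begin{equation}\label{eq:taylor}
Q\circ\Phi^i_\tau=\sum_{l<p}\frac{\tau^l}{l!}X_i^lQ\qquad(Q\in\cP_{s^*}).
\end{equation}

\smallskip
\textbf{Step 3: Families of leaves.}
We claim that $C_0$ can be chosen so that, for every irreducible variety
$Y\subseteq\Fb^d$ of positive dimension and every $\sigma\le s^*$,
\begin{equation}\label{eq:family}
h_{\Pi_{\cV\cap Y}}(\sigma)\le\tfrac12\deg\Pi_Y.
\end{equation}
Let $U$ be the proper subspace of all $a\in\F^d$ for which $a\cdot v$ is
constant on $Y$. Fix $a\in\Lambda\setminus U$ and $c\in A$, and put
$Y_{a,c}=\{v\in Y:a\cdot v=c\}$. Among the monomials in $v$ that belong to
$\cP_{\sigma+1}$, choose a maximal family $\mu_1,\dots,\mu_h$ that is linearly
independent on $Y_{a,c}$.

Suppose that $\sum_lq_l(u,y)\mu_l(v)$ vanishes on $\Pi_Y$, where the
polynomials $q_l$ are not all zero. Write
$q_l=\sum_\gamma(u-a)^\gamma q_{l,\gamma}(y)$, and take $\gamma$ of least total
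degree for which some $q_{l,\gamma}\ne0$. Substitute
$y=a\cdot v+(u-a)\cdot v$ and extract the coefficient of $(u-a)^\gamma$. This
gives
\[
\sum_lq_{l,\gamma}(a\cdot v)\mu_l(v)=0\quad\text{on }Y.
\]
As $Y$ is irreducible and $a\notin U$, we may cancel the largest power of $y-c$
dividing all the $q_{l,\gamma}$. Restricting to $Y_{a,c}$ then gives a
nontrivial relation among the $\mu_l$, a contradiction. Hence
$\Delta^{d+1}h\le h_{\Pi_Y}(\sigma+1)$, and (D1) gives
$h\ll\Delta^{-d-1}\deg\Pi_Y$.

Now require of $Q\in\cP_\sigma$ that $X^\beta Q(a,c,\cdot)$ vanish on
$Y_{a,c}$ for all $a\in\Lambda\setminus U$, all $c\in A$, and all $\beta$ with
$\beta_i<b_i$. Since $X^\beta Q\in\cP_{\sigma+1}$, the number of linear
conditions is
\[
\ll|\Lambda|N\cdot\prod b_i\cdot\Delta^{-d-1}\deg\Pi_Y\ll C_0^{-1}\deg\Pi_Y,
\]
with constants independent of $C_0$. We choose $C_0$ so that it is at most
$\frac12\deg\Pi_Y$.

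Let $Q$ satisfy these conditions, and let $v\in\cV\cap Y$. The polynomial
$q(u)=Q(u,u\cdot v,v)$ has degree at most $2s^*\Delta<p$ in each variable. Its
Taylor coefficients of orders $\beta_i<b_i$ vanish on
$\mathcal T_v\setminus U$, which is at least half of $\mathcal T_v$. The sum
\eqref{eq:SZ} is at most $2/5$, so $q=0$. Thus $Q$ vanishes on
$\Pi_{\cV\cap Y}$, and \eqref{eq:family} follows.

\smallskip
\textbf{Step 4: Lowering the dimension.}
Call $\cW\subseteq\cV$ \emph{$j$-controlled} if there are
$Q_1,\dots,Q_j\in\cP_{s_j}$ that vanish on $\Pi_\cW$, with $Q_1=y-u\cdot v$,
such that every component of their zero set that contains a leaf $\Pi_v$,
$v\in\cW$, has codimension $j$. The set $\cV$ is $1$-controlled. We show that,
for $j\le d$, a $j$-controlled set $\cW$ is a union of $O(\log N)$ sets that
are $(j+1)$-controlled. Write $\sigma=\sigma_j$ and $T=T_j$, and let $\cZ_0$ be
the set of components just described.

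Call $Z\in\cZ_0$ \emph{invariant} if every $X_i$ maps the ideal of $Z$ into
itself. In that case \eqref{eq:taylor} shows that $Q_1,\dots,Q_j$ vanish on
$\bigcup_\tau\Phi^i_\tau(Z)$. The closure of this union is irreducible and
contains the component $Z$, so it equals $Z$. Hence $Z=\Pi_Y$, where $Y$ is
irreducible of dimension $d+1-j\ge1$. Put $T_Z=1$ if $Z$ is invariant, and
$T_Z=T$ otherwise.

Given $\cZ_l$, let $\cW_l$ be the set of $v\in\cW$ whose leaf lies in a member
of $\cZ_l$. Let $I_l$ be the ideal of $\Pi_{\cW_l}$. Let $\cZ_{l+1}$ consist of
the members of $\cZ_l$ on which all of $I_l\cap\cP_{\sigma+T}$ vanishes. With
$\Psi_l=\sum_{Z\in\cZ_l}T_Z\deg Z$, we claim that
\begin{equation}\label{eq:halve}
\Psi_{l+1}\le h_{\Pi_{\cW_l}}(\sigma)\le\tfrac12\Psi_l.
\end{equation}
The upper bound follows by summing over $Z\in\cZ_l$, using \eqref{eq:family}
when $Z$ is invariant and (D1) when it is not.

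For the lower bound, take generic $g_1,\dots,g_{r-j}\in\cP_1$. By (D3), their
zero set meets each $Z\in\cZ_{l+1}$ transversally in $\deg Z$ points. These are
smooth points of $Z$ lying on no other component of $\{Q_1=\dots=Q_j=0\}$, so
they are isolated zeros of the system $(Q,g)$. For each such point $z$ we
construct a surjection
\[
\mathcal O_z\longrightarrow\Fb[\tau]/(\tau^{T_Z})
\]
that kills $g_1,\dots,g_{r-j}$ and $I_l\cap\cP_\sigma$.

If $Z$ is invariant, we use evaluation at $z$. Otherwise some $X_i$ is not
tangent to $Z$ on a dense open set, which we may assume contains $z$. By
transversality and Hensel's lemma, there is a formal arc $\zeta(\tau)$ in $Z$
with $\zeta(0)=z$ such that all the $g$'s vanish on
$\gamma(\tau)=\Phi^i_\tau(\zeta(\tau))$. Since
$\gamma'(0)=X_i(z)+\zeta'(0)\ne0$, the map $f\mapsto f\circ\gamma\bmod\tau^T$
is surjective. If $f\in I_l\cap\cP_\sigma$, then
$f,X_if,\dots,X_i^{T-1}f$ lie in $I_l\cap\cP_{\sigma+T}$, and so vanish on $Z$.
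By \eqref{eq:taylor}, $f$ is killed.

These maps kill $Q_1,\dots,Q_j$ in particular. By Lemma~\ref{lem:interp},
$\cP_\sigma$ maps onto the product of their targets, which has dimension
$\Psi_{l+1}$. The kernel contains $I_l\cap\cP_\sigma$. This proves
\eqref{eq:halve}.

By (D2), $\Psi_0\le N^{O(1)}$, so $\cW_l$ is empty for some $l=O(\log N)$. The
ideals $I_l$ increase with $l$. Hence a generic
$Q_{j+1}\in I_l\cap\cP_{s_{j+1}}$ does not vanish identically on any member of
$\cZ_0\setminus\cZ_{l+1}$. The leaves of $\cW_l\setminus\cW_{l+1}$ lie in no
member of $\cZ_{l+1}$. Therefore $Q_1,\dots,Q_{j+1}$ show that
$\cW_l\setminus\cW_{l+1}$ is $(j+1)$-controlled.

\smallskip
\textbf{Step 5: Counting.}
By Step 4, $\cV$ is a union of $\les1$ sets that are $(d+1)$-controlled. In
such a set each leaf is itself a component of the zero set. By (D1),
$\deg\Pi_v\gg h_{\Pi_v}(1)\ge\Delta^d$. By (D2), the set has
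$\ll\Delta\prod b_i\ll\Delta^{d+1}/P$ elements. Since $M\les P$, the
proposition follows.
\end{proof}

For a subspace $V\subseteq\F^k$ meeting $A^k$, put
\[
D(V)=N^{\dim V}/|V\cap A^k|\in[1,N^{\dim V}].
\]

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We use induction on $k$. The cases $d=0$ and $d=k$ are trivial, and we may
assume $D\le N^d$. Call $V$ \emph{balanced} if it meets $A^k$ and no proper
subspace of $V$ contains more than $|V\cap A^k|/\Gamma_k$ points of $A^k$.

We first count balanced $V$ with $1\le d<k$. After permuting coordinates, we
may assume that the first $d$ coordinates parametrize $V$. Let $V'$ be its
projection to the first $k-1$ coordinates. Then $V'$ is spanned and
$D(V')\le D$. For dyadic $D'\le2D$, induction gives
$\les N^{k-1-d}D'^{\,k}$ choices of $V'$ with $D'/2<D(V')\le D'$.

Given $V'$, the subspace $V$ is determined by the linear form $v$ that
expresses its last coordinate in terms of the first $d$. Apply
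Proposition~\ref{prop:hyper} with $M=N^d/D$, taking for $\Lambda$ the
projection of $V'\cap A^{k-1}$ to $A^d$. It gives $\les N(D/D')^{d+1}D$ choices
of $v$. The product of the two counts is
\[
N^{k-d}D^{d+2}D'^{\,k-d-1}\ll N^{k-d}D^{k+1}.
\]

Now let $V$ be any spanned subspace. Pass repeatedly to a proper subspace
containing more than a fraction $1/\Gamma_k$ of the points. We end at a
balanced $V_0$, of dimension $d-j$ say, with
$1\le D(V_0)\le\Gamma_k^jD/N^j$. The subspace $V$ is spanned by $V_0$ and $j$
points of $A^k$. The number of possibilities is therefore
\[
\les N^{kj}\cdot N^{k-d+j}(D/N^j)^{k+1}=N^{k-d}D^{k+1}.\qedhere
\]
\end{proof}

\section{Linear projections over finite fields}\label{sec:linear}

For $t\in\F^m$, let $H_t$ be the complement of $t_1A+\cdots+t_mA$, and put
$\delta_t=|H_t|/p$. For $x\in\F$ and $\xi\in\Fx$, define
\[
z_\xi=e_p(-x\xi)\prod_{j=1}^m\E_{a\in A}e_p(t_ja\xi),\qquad
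F=\sum_{\xi\ne0}z_\xi.
\]
By Fourier inversion, $1+F=p\,\mathbb P_{a\in A^m}(t\cdot a=x)$. Thus $F=-1$
when $x\in H_t$.

For a tuple $\zeta$ of length $L$, put $z(\zeta)=\prod_iz_{\zeta_i}$ and
$\phi(\zeta)=\mathbb P_{a\in A^L}(\zeta\cdot a=0)$. We have
$\overline{z_\xi}=z_{-\xi}$, and for uniformly random $(t,x)$,
\begin{equation}\label{eq:pos}
\E z(\zeta)=\mathbf 1_{\zeta_1+\dots+\zeta_L=0}\;\phi(\zeta)^m\ge0.
\end{equation}
Since $\phi(\xi,-\xi)=1/N$, Markov's inequality shows that the event
\[
\mathcal G=\Big\{t:\sum_{\xi\ne0}|z_\xi|^2\le\eta^2\Big\},\qquad
\eta^2=pN^{-m}\log N,
\]
contains almost every $t$. By Parseval's identity,
\begin{equation}\label{eq:second}
\delta_t\les pN^{-m}\qquad(t\in\mathcal G).
\end{equation}
The next lemma describes the effect of one more dilate.

\begin{lem}\label{lem:square}
Fix $t\in\F^m$. For almost every $s\in\F$ we have
$\delta_{(t,s)}\les\delta_t^2$. If $\delta_t\le1/12$, then for almost every $s$
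we have $\delta_{(t,s)}\les\delta_t^2/N$.
\end{lem}

\begin{proof}
We have $x\in H_{(t,s)}$ exactly when $x-sA\subseteq H_t$. Fix distinct
$a,a'\in A$. The pair $(s,x)$ is determined by $x-sa$ and $x-sa'$, so there are
at most $|H_t|^2$ such pairs. A pair with $s\ne0$ exists only if $|H_t|\ge N$,
and it gives a line containing $N$ points of $A\times H_t$. If
$\delta_t\le1/12$, then \eqref{eq:rich} bounds the number of these lines by
$O(|H_t|^2/N)$. Both claims follow from Markov's inequality.
\end{proof}

\subsection{High moments}

\begin{prop}\label{prop:moment}
Let $m\ge11$ and $N^{m-3}\le p\le N^{m-2}$. Put $K=\lfloor m/4\rfloor$ and
$\theta=2K/7$. Then $\delta_t\les N^{-\theta}$ for almost every $t\in\F^m$.
\end{prop}

\begin{proof}
Here $\eta\les N^{-1}$. By Markov's inequality, it suffices to prove that
\begin{equation}\label{eq:goal}
\|\mathbf 1_{\mathcal G}F^K\|_2\les N^{-\theta/2},
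\end{equation}
where the norm is taken over uniformly random $(t,x)$.

Let $L\le2K$, so that $N^{L+1}\le p$. If $\zeta\in\F^L$ and $\phi(\zeta)>0$,
let $V(\zeta)$ be the span of $\zeta^\perp\cap A^L$. If this subspace has
codimension $e$ and $D(V(\zeta))=D$, then $\phi(\zeta)=N^{-e}D^{-1}$. Each
subspace of codimension $e$ arises from at most $p^e$ vectors $\zeta$. By
Theorem~\ref{thm:count}, the $\zeta$ with a given $e$ and with $D$ in a given
dyadic range contribute
\[
\les N^eD^{2K+1}\cdot p^e\cdot(N^eD)^{-m}\le\big(N^eD^{m-2K-1}\big)^{-1}
\]
to $\sum\phi(\zeta)^m$. Accordingly, put
$\operatorname{wt}(V)=N^{\operatorname{codim}V}D(V)^{m-2K-1}$. We obtain
\begin{equation}\label{eq:sums}
\sum_{\zeta\in\F^L}\phi(\zeta)^m\les1,\qquad
\sum_{\operatorname{wt}(V(\zeta))>N^\theta}\phi(\zeta)^m\les N^{-\theta}.
\end{equation}

Consider the spanned subspaces $V\subseteq\F^{2K}$ that meet $A^{2K}$ and have
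codimension $e$ and weight at most $N^\theta$. Necessarily $e\le\theta$. Let
$\mathcal S_e$ be the family of projections of the spaces $V^\perp$ to the
first $K$ coordinates. Its members have dimension at most $e$. Since
$2K+1\le3(m-2K-1)$, Theorem~\ref{thm:count} gives
\begin{equation}\label{eq:few}
|\mathcal S_e|\les N^{e+3(\theta-e)}=N^{3\theta-2e}.
\end{equation}
Assign each $\xi\in(\Fx)^K$ that lies in a member of some $\mathcal S_e$ to one
such member $W$. Let $\mathcal B_W$ be the set of tuples assigned to $W$. This
splits $F^K=\sum_\xi z(\xi)$ as
\[
F^K=X'+\sum_WX_W,\qquad X_W=\sum_{\xi\in\mathcal B_W}z(\xi),
\]
where $X'$ is the sum over the unassigned tuples.

If $\xi$ is unassigned, then every $\zeta=(\xi,-\xi')$ with $\phi(\zeta)>0$ has
$\operatorname{wt}(V(\zeta))>N^\theta$, because $\zeta\in V(\zeta)^\perp$. So
\eqref{eq:pos} and \eqref{eq:sums} give
\begin{equation}\label{eq:generic}
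\|X'\|_2^2\les N^{-\theta}.
\end{equation}

Now fix $W\in\mathcal S_e$. For $I\subseteq\{1,\dots,K\}$, let $\rho(I)$ be the
rank on $W$ of the coordinates in $I$. Choose $I$ to maximize $|I|-2\rho(I)$,
and write $\rho=\rho(I)$. Then $|I|-2\rho\ge K-2e$. By maximality and
Proposition~\ref{prop:edmonds}, $I$ contains disjoint bases $B_1$ and $B_2$.
Let $\omega$ range over the restrictions $\xi_I$ of the tuples
$\xi\in\mathcal B_W$. Each of $\omega_{B_1}$ and $\omega_{B_2}$ determines
$\omega$. Put
\[
G(\omega)=\sum_{\xi\in\mathcal B_W,\ \xi_I=\omega}z(\xi_{I^c}).
\]
On $\mathcal G$ we have $|z_\xi|\le\eta$ for all $\xi\ne0$, and
$\sum_\omega|z(\omega_{B_1})|^2\le\eta^{2\rho}$. By the Cauchy--Schwarz
inequality,
\[
|X_W|\le\eta^{|I|-2\rho}\sum_\omega|z(\omega_{B_1})|\,|z(\omega_{B_2})G(\omega)|
\le\eta^{K-2e}\Big(\sum_\omega|z(\omega_{B_2})G(\omega)|^2\Big)^{1/2}.
\]
The last sum expands into terms $z(\zeta)$ with distinct tuples
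\[
\zeta=(\omega_{B_2},\,\xi_{I^c},\,-\omega_{B_2},\,-\xi'_{I^c})
\]
of a common length at most $2K$. By \eqref{eq:pos} and \eqref{eq:sums}, its
expectation over all $(t,x)$ is $\les1$. Hence
$\|\mathbf 1_{\mathcal G}X_W\|_2\les N^{2e-K}$. By \eqref{eq:few},
\[
\sum_W\|\mathbf 1_{\mathcal G}X_W\|_2\les N^{3\theta-K}=N^{-\theta/2}.
\]
Together with \eqref{eq:generic}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=n-4$ and $N=\lceil p^{1/(m-2)}\rceil$, so that
$N^{m-3}\le p\le N^{m-2}$ for large $p$. For almost every $t\in\F^m$ we have
$\delta_t\les N^{-\theta}$, where we take $\theta=2$ from \eqref{eq:second} if
$m\le10$, and $\theta=2\lfloor m/4\rfloor/7$ from
Proposition~\ref{prop:moment} if $m\ge11$. In the second case
$16\theta\ge8(m-3)/7$. So $16\theta>m-2$ in both cases.

Apply the first part of Lemma~\ref{lem:square} four times. For almost every
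$t\in\F^n$ we get $\delta_t\les N^{-16\theta}$, so $\delta_t<1/p$ and $H_t$ is
empty. Almost every $t$ has nonzero coordinates, and dividing by $t_1$ gives
the last assertion.
\end{proof}

\subsection{Fewer summands}
We take $N=\lceil p^\alpha\rceil$, and we may assume that $\alpha$ is close to
the stated bound.

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Let $m=n-j\ge2^j-1$. Then $\alpha m>1$, so the bound \eqref{eq:second} is a
negative power of $p$. Applying the second part of Lemma~\ref{lem:square} $j$
times gives $\delta_t\les N(pN^{-m-1})^{2^j}$ for almost every $t\in\F^n$. By
the assumption on $\alpha$, this implies $\delta_t<1/p$.
\end{proof}

For $n=3$ we use the fact that the lines in Lemma~\ref{lem:square} can be
chosen with distinct slopes. The passage from incidences to energy in the
affine group is due to Rudnev and Shkredov \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
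Fix $t\in\F^2$ satisfying \eqref{eq:second}, and write $H=H_t$, so that
$|H|\les p^2/N^2$. Suppose that $H_{(t,s)}\ne\varnothing$ for at least
$p/\log p$ values $s\ne0$. Then there is a set $L$ of at least $p/\log p$
affine maps with distinct nonzero slopes, each sending $A$ into $H$. We show
that
\begin{equation}\label{eq:kakeya}
N^{2/3}p^{5/12}\les|H|,
\end{equation}
which contradicts $\alpha>19/32$. For $L'\subseteq L$, let $\mathcal E(L')$
count the solutions of $g(a)=g'(a')$ with $g,g'\in L'$ and $a,a'\in A$. By the
Cauchy--Schwarz inequality, $\mathcal E(L')\ge|L'|^2N^2/|H|$. So
\eqref{eq:kakeya} follows if some $L'$ with $|L'|\ge|L|/4$ has
$\mathcal E(L')\les N^{4/3}p^{19/12}$.

Put $M=\lceil p^{3/4}\rceil$, and remove pencils of $M$ concurrent graphs from
$L$ for as long as possible. Let the $i$th pencil have center $(a_i,h_i)$ and
set of slopes $S_i$. We consider three cases.

\emph{Case 1: at least half of $L$ remains.} Let $L'$ be the remainder. Then
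$\mathcal E(L')$ is the number of incidences between $A^2$ and the graphs of
the maps $\gamma$, weighted by $r(\gamma)$. If $l$ maps have weight about $w$,
then $w\ll p$ and $wl\ll p^2$, while $w^2l\ll p^{11/4}$ by
Proposition~\ref{prop:energy}. By Proposition~\ref{prop:ST}, they contribute
\[
\ll N^{4/3}wl^{2/3}+pN^2+p^2\ll N^{4/3}p^{19/12}.
\]

\emph{Case 2: three pencils have distinct abscissae $a_1,a_2,a_3$.} For
$x\ne0$ put $f_i(x)=M^{-1}\#\{s\in S_i:h_i+sx\in H\}$, and put $f_i(0)=0$. Then
$f_i(a-a_i)=1$ for $a\in A\setminus\{a_i\}$. Expand $f_i$ in multiplicative
characters. The coefficient of the trivial character is $O(|H|/p)$. By
Parseval's identity, the absolute values of all the coefficients sum to at most
$(|H|/M)^{1/2}$. Proposition~\ref{prop:weil} gives
\[
N-3\le\sum_x\prod_{i=1}^3f_i(x-a_i)\ll|H|^3/p^2+p^{1/2}(|H|/M)^{3/2}.
\]
Since $N\le p^{3/4}$, this implies \eqref{eq:kakeya}.

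\emph{Case 3: neither case occurs.} Then the pencils with some common abscissa
$a_0$ form a set $L'$ with $|L'|\ge|L|/4$. The equation becomes
$s(a-a_0)-s'(a'-a_0)=h_j-h_i$. There are at most $pN^2+p^2$ solutions in total
with $h_i=h_j$, since $s,a,a'$ determine $s'$ unless $a=a'=a_0$. For each of
the at most $p^{1/2}$ pairs $(i,j)$ with $h_i\ne h_j$, the solutions are
incidences between $S_i\times S_j$ and at most $N^2$ distinct lines. By
Proposition~\ref{prop:ST},
$\mathcal E(L')\ll N^{4/3}p^{3/2}+pN^2+p^2$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(c)]
Take $m=4$ and put $R=N^4/p$, so that $1\le R\le N^2\le p$. We show that, for
almost every $t\in\F^4$,
\begin{equation}\label{eq:fourth}
\delta_t\les R^{-3/2}+NR^{-5/2}+N^{2/3}R^{-2}.
\end{equation}
If $\alpha>5/12$, this gives $\delta_t<1/p$. If $\alpha>15/47$, then
$\delta_t^2/N$ is smaller than $1/p$ by a power of $p$, and
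Lemma~\ref{lem:square} settles the case $n=5$.

By \eqref{eq:rich}, for $\kappa\ge2$ there are $O(N^4/\kappa^3)$ lines with at
least $\kappa$ points of $A^2$. Let $E(\lambda)$ count the solutions of
$a_1+\lambda a_2=a_3+\lambda a_4$ in $A^4$, and put
$\Omega_D=\{\lambda\ne0:E(\lambda)\ge N^3/D\}$. At most $|\Omega_D|N^2/\kappa$
of the lines above lie in the corresponding directions. Summing over dyadic
$\kappa$ gives
$|\Omega_D|N^3/D\le|\Omega_D|N^2+O(N^3|\Omega_D|^{1/2}\log N)$, whence
\begin{equation}\label{eq:omega}
|\Omega_D|\les D^2\qquad(D\le N/2).
\end{equation}
Choose $D=R^{1/2}(\log N)^{-C}$, with $C$ so large that
$|\Omega_D|\eta^2\le1/2$. Put
\[
X'=\sum_{\xi_2/\xi_1\notin\Omega_D}z_{\xi_1}z_{\xi_2}.
\]
On $\mathcal G$ we have $|F^2-X'|\le1/2$, so $|X'|\ge1/2$ for $x\in H_t$. It
suffices to bound $\E|X'|^2$ by the right side of \eqref{eq:fourth}, with $t$
uniform in $(\Fx)^4$. For such $t$, \eqref{eq:pos} holds with
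$(p\phi-1)/(p-1)$ in place of $\phi$. By the Cauchy--Schwarz inequality, every
quadruple $\zeta$ in the expansion of $|X'|^2$ has $\phi(\zeta)\le1/(ND)$.

Map each nonconstant $a\in A^4$ to its class in the projective plane of
$\F^4/\langle(1,1,1,1)\rangle$. Let $w(P)$ be the number of $a$ mapped to the
point $P$. Then $\sum w\le N^4$ and $w\le N^2$. Two quadruples in the same
class give four collinear points of $A^2$, not all equal, so
$\sum w^2\les N^5$. We also claim that
\begin{equation}\label{eq:heavy}
\sum w^4\les N^{8+2/3}.
\end{equation}
There are $\les NJ^2$ points with $w(P)$ about $N^2/J$, which proves the claim
for $J\ge N^{1/6}$. For smaller $J$, permute coordinates and write
$P=(0,1,\lambda,\lambda')$. If $\lambda\ne0,1$, then
$w(P)^2\le NE(\lambda/(1-\lambda))$, and likewise for $\lambda'$. By
\eqref{eq:omega} there are $\les J^8$ such points, and \eqref{eq:heavy}
follows.

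A nonzero $\zeta$ with $\sum\zeta_i=0$ defines a line $\ell$ in this plane, and
$N^4\phi(\zeta)=N+\nu(\ell)$, where $\nu(\ell)=\sum_{P\in\ell}w(P)$. The mean
of $\nu$ is $\bar\nu=R+O(1)$. Therefore
\[
\E|X'|^2\ll R^{-3}+pN^{-16}\sum_{\ell:\ \nu(\ell)\le N^3/D}(\nu(\ell)-\bar\nu)^4.
\]
Any two points lie on exactly one line, so
$\sum_\ell(\nu-\bar\nu)^2\le p\sum w^2$. The lines with $\nu\le C'R\log N$ thus
contribute $\les R^2pN^5$ to the sum.

Let $C'$ be large. Each remaining line contains $\kappa$ points from some
dyadic class of $l$ points of weight about $w$, where
$\nu\les\kappa w\ll N^3/D$ and $\kappa\ge12l/p$. By \eqref{eq:heavy}, the lines
with $\kappa=1$ contribute $\les pN^{8+2/3}$. By \eqref{eq:rich}, each dyadic
range of $\kappa\ge2$ contributes
\[
\les l^2w^3(\kappa w)+lw(\kappa w)^3\les N^{12}/D+N^{13}/D^3.
\]
Multiplying these bounds by $pN^{-16}=R^{-1}N^{-12}$, and using
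$N^{-3}\le R^{-3/2}$, we obtain \eqref{eq:fourth}.
\end{proof}

\section{Product-type projections over finite fields}\label{sec:product}

For shifted products, Weil's bound takes the place of Theorem~\ref{thm:count},
and no directions need to be excluded in advance.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $m=n-1$ and $N=\lceil p^\alpha\rceil$, so that $p=o(N^{m-4})$. Choose an
even integer $K$ with $m/2-2\le K<m/2$. For $t\in\F^m$ and $x\in\Fx$, put
\[
F=\sum_{\chi\text{ nontrivial}}\overline{\chi(x)}\prod_{j=1}^m\E_{a\in A}\chi(t_j+a).
\]
Adding the term of the trivial character gives $p-1$ times the probability that
$\prod_j(t_j+a_j)=x$. That term is at least $(1-1/N)^m$. Hence $F$ is real, and
$|F|\ge1/2$ whenever $x$ is not represented. Averaging over $t$ and $x$ gives
\[
\E F^K\le\sum_{\chi_1\cdots\chi_K=1}
\Big|\E_{a\in A^K}\E_{s\in\F}\prod_{i=1}^K\chi_i(s+a_i)\Big|^m,
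\]
where all $\chi_i$ are nontrivial.

Given $a$, partition $\{1,\dots,K\}$ into blocks on which $a_i$ is constant and
takes distinct values. By Proposition~\ref{prop:weil}, the average over $s$ is
$O(p^{-1/2})$ unless the product of the characters in each block is trivial. In
that case there are $b\le K/2$ blocks. A given partition into $b$ blocks occurs
with probability at most $N^{b-K}$, and at most $p^{K-b}$ tuples of characters
are compatible with it. Thus
\[
\E F^K\ll p^{K-1-m/2}+\sum_{b\le K/2}(p/N^m)^{K-b}\ll p^{-3/2}+N^{-2K}=o(1/p).
\]
It follows that, for some $t$, the product $(t_1+A)\cdots(t_m+A)$ contains
$\Fx$. Choose $t_n\in-A$. Then $t_n+A$ contains $0$ and a nonzero element, so
the product of all $n$ factors is $\F$.
\end{proof}

\end{document}
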